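\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}

\begin{document}
\title{A short proof for the second largest eigenvalues of three Cayley graphs on alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let $AG_n$, $EAG_n$ and $CAG_n$ be the Cayley graphs on the alternating group $A_n$ generated by the $3$-cycles moving both $1$ and $2$, the $3$-cycles moving $1$, and all $3$-cycles, respectively. Huang and Huang showed that their second largest eigenvalues are $2n-6$ ($n\geq 4$), $n^2-5n+5$ ($n\geq 3$) and $\frac13n(n-2)(n-4)$ ($n\geq 3$). We deduce all three values from one identity, obtained by listing the twelve elements of $A_4$. The proof is self-contained and uses no induction, equitable partitions or representation theory.

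\begin{flushleft}
\textbf{Keywords:} Alternating group graph; Spectral gap; Jucys--Murphy element

\textbf{AMS Classification:} 05C50
\end{flushleft}

\section{Introduction}\label{s-1}

Let $G$ be a finite simple graph, and write $\lambda_1(G)\geq\lambda_2(G)\geq\cdots$ for the eigenvalues of its adjacency matrix. When $G$ is regular, $\lambda_1(G)$ is the degree, and $\lambda_2(G)$ is the largest eigenvalue on the space of vectors with sum zero. Given a finite group $\Gamma$ and an inverse-closed set $T$ of non-identity elements, the \emph{Cayley graph} $\mathrm{Cay}(\Gamma,T)$ is the $|T|$-regular graph on $\Gamma$ in which the neighbors of $\tau$ are the elements $\sigma\tau$ with $\sigma\in T$. In the symmetric group $S_n$ we multiply from left to right and write $\tau_i$ for the image of $i$, so that $(\sigma\tau)_i=\tau_{\sigma_i}$.

For sets of transpositions, $\lambda_2$ is well understood. Diaconis and Shahshahani \cite{DS} treated the set of all transpositions, and Flatto, Odlyzko and Wales \cite{FOW} treated the \emph{star graph}, generated by $(1,2),\ldots,(1,n)$. Caputo, Liggett and Richthammer \cite{CLR} settled the general case by proving Aldous' conjecture.

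On $A_n$ ($n\geq3$) we consider the sets
\begin{align*}
T_1&=\{\text{$3$-cycles moving both $1$ and $2$}\},\\
T_2&=\{\text{$3$-cycles moving $1$}\},\\
T_3&=\{\text{all $3$-cycles}\}.
\end{align*}
Their Cayley graphs are the \emph{alternating group graph} $AG_n$ of Jwo et al.\ \cite{Jwo}, the \emph{extended alternating group graph} $EAG_n$ and the \emph{complete alternating group graph} $CAG_n$. The degrees, and hence the largest eigenvalues, are $2n-4$, $(n-1)(n-2)$ and $2\binom n3$.

Huang and Huang \cite{HH} found the second largest eigenvalues of these graphs. Following Chung and Tobin \cite{CT}, they used an equitable partition and an induction on $n$ for each graph in turn. This recursion was generalized in \cite{HHC}. Other proofs rely on representation theory. Siemons and Zalesski \cite{SZ} treated a family containing $AG_n$, and Ghosh and Kumari \cite{GK} described the spectrum of $AG_n$ by Young tableaux. Li, Xia and Zhou \cite{LXZ1,LXZ2} extended the results to longer cycles.

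In this paper we give a direct proof of the three formulas of \cite{HH}, for the same values of $n$. The idea is to replace an eigenvector $f$ by $f-cf$, where $c$ is a $3$-cycle commuting with the operator. On such a difference, a certain sum of three transpositions multiplies the norm by at most $2$, rather than $3$. This saving is already sharp, so all other transpositions can be bounded trivially.

Several ingredients are known, although we prove everything that we use. The sums $J_k$ below are the elements of Jucys \cite{Jucys} and Murphy \cite{Murphy}, with the points in reverse order; we do not use the description of their spectra. The formulas for $T_2^+$ and $T_3^+$ in (\ref{equ-2}) are classical, and a form of the one for $T_1^+$ appears in Guo et al.\ \cite{GLMR}. Lemma \ref{lem-2-3} also follows from the spectrum of the star graph \cite{FOW}. Squaring a sum of transpositions and using positivity on four points, as in Lemma \ref{lem-2-2}, is a step in the proof of the octopus inequality \cite{CLR,Cesi}. What appears to be new is that applying this estimate to $f-cf$ removes the need for both induction and representation theory.

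Section \ref{s-2} contains three lemmas and the result for $AG_n$. Section \ref{s-3} applies the same lemmas to $EAG_n$ and $CAG_n$.

\section{The second largest eigenvalue of $AG_n$}\label{s-2}

We identify a function $f:S_n\to\mathbb R$ with the element $\sum_\tau f(\tau)\tau$ of the group algebra $\mathbb RS_n$, and take the permutations as an orthonormal basis. Left multiplication by a permutation $\sigma$ preserves norms and has adjoint $\sigma^{-1}$. For $T\subseteq S_n$ put $T^+=\sum_{\sigma\in T}\sigma$. If $T=T^{-1}$, then left multiplication by $T^+$ is symmetric, and
\begin{equation}\label{equ-1}
(T^+f)(\tau)=\sum_{\sigma\in T}f(\sigma\tau).
\end{equation}
Thus $T_1^+$, $T_2^+$ and $T_3^+$ act on $\mathbb RA_n$ as the adjacency matrices of our three graphs. We have to find their largest eigenvalues on the invariant subspace
$$
U=\Big\{f\in\mathbb RA_n \;\Big|\; \sum_{\tau\in A_n} f(\tau)=0\Big\}.
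$$
A single vector gives all three lower bounds.

\begin{lem}\label{lem-2-1}
The function $h(\tau)=\tau_n-\tau_{n-1}$ on $A_n$ belongs to $U$. It is an eigenvector of $T_1^+$ (if $n\geq4$), $T_2^+$ and $T_3^+$, with eigenvalues $2n-6$, $n^2-5n+5$ and $\frac13n(n-2)(n-4)$, respectively.
\end{lem}
\begin{proof}
Clearly $h\neq0$, and $h\in U$ because $A_n$ is transitive. Let $T$ be one of the three sets. Suppose that $a$ of its elements fix $n$ and $b$ of them send $n$ to $n-1$. Since $T$ is unchanged when the labels $n-1$ and $n$ are exchanged, the terms $\tau_j$ with $j\leq n-2$ cancel in the following sum, and
$$
(T^+h)(\tau)=\sum_{\sigma\in T}(\tau_{\sigma_n}-\tau_{\sigma_{n-1}})=(a-b)(\tau_n-\tau_{n-1}).
$$
The three pairs $(a,b)$ are $(2n-6,\,0)$, $((n-2)(n-3),\,1)$ and $(2\binom{n-1}3,\,n-2)$.
\end{proof}

For the upper bounds, put
$$
J_k=(k,k+1)+(k,k+2)+\cdots+(k,n)\qquad\text{and}\qquad s=(1,2).
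$$
For distinct $k,i,j$ we have $(k,i)(k,j)=(k,i,j)$. In particular, $J_k^2-(n-k)$ is the sum of the $3$-cycles whose smallest moved point is $k$, and
\begin{equation}\label{equ-2}
T_1^+=sJ_1+J_1s-2,\qquad T_2^+=J_1^2-(n-1),\qquad T_3^+=\sum_{k=1}^{n-2}\big(J_k^2-(n-k)\big).
\end{equation}
The next lemma is the key estimate.

\begin{lem}\label{lem-2-2}
Let $c=(p,q,r)$ be a $3$-cycle with $p,q,r>k\geq1$, and let $g=f-cf$ with $f\in\mathbb RS_n$. Then $\|J_kg\|\leq(n-k-1)\|g\|$.
\end{lem}
\begin{proof}
Put $K=(k,p)+(k,q)+(k,r)$, and let $B$ be the alternating group on $\{k,p,q,r\}$. It consists of the Klein four-group $V$, the elements $c$ and $c^2$, and the six $3$-cycles moving $k$. These six add up to $K^2-3$, so
$$
B^+=V^++(c+c^2)+(K^2-3).
$$
We have $B^+g=0$ because $B^+c=B^+$, and $(c+c^2)g=-g$ because $c^3=1$. Hence $K^2g=4g-V^+g$. Since $K$ and $V^+$ are symmetric and $(V^+)^2=4V^+$, taking the inner product with $g$ gives
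$$
\|Kg\|^2=4\|g\|^2-\tfrac14\|V^+g\|^2\leq4\|g\|^2.
$$
Each of the other $n-k-3$ transpositions in $J_k$ preserves norms. By the triangle inequality, $\|J_kg\|\leq2\|g\|+(n-k-3)\|g\|$.
\end{proof}

For $k=1$ the estimate extends to the whole of $U$.

\begin{lem}\label{lem-2-3}
If $n\geq3$, then $\|J_1f\|\leq(n-2)\|f\|$ for all $f\in U$.
\end{lem}
\begin{proof}
The operator $J_1^2=T_2^++(n-1)$ is symmetric and preserves $U$. So it is enough to show that $\mu\leq(n-2)^2$ whenever $J_1^2f=\mu f$ with $0\neq f\in U$.

Suppose that $g=f-cf\neq0$ for some $3$-cycle $c$ fixing $1$. As $c$ commutes with $J_1$, we have $J_1^2g=\mu g$. Then $\mu\|g\|^2=\|J_1g\|^2\leq(n-2)^2\|g\|^2$ by Lemma \ref{lem-2-2}.

Otherwise $cf=f$ for all $3$-cycles $c$ fixing $1$. These generate the stabilizer of $1$ in $A_n$ (which is trivial if $n=3$). Thus $f(\tau)=\varphi(\tau_1)$ on $A_n$ for some function $\varphi$, and $\sum_{j=1}^n\varphi(j)=0$ because $f\in U$. For each $j\geq2$, exactly $n-2$ elements of $T_2$ send $1$ to $j$. By (\ref{equ-1}),
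$$
(T_2^+f)(\tau)=(n-2)\sum_{j=2}^n\varphi(\tau_j)=-(n-2)f(\tau),
$$
and so $\mu=1\leq(n-2)^2$.
\end{proof}

\begin{thm}\label{thm-1}
For every $n\geq4$, we have $\lambda_2(AG_n)=2n-6$.
\end{thm}
\begin{proof}
Let $f\in U$ be a unit vector. By (\ref{equ-2}), the Cauchy--Schwarz inequality and Lemma \ref{lem-2-3},
$$
\langle f,T_1^+f\rangle=2\langle sf,J_1f\rangle-2\leq2\|J_1f\|-2\leq2n-6.
$$
Lemma \ref{lem-2-1} shows that this value is attained.
\end{proof}

\section{The second largest eigenvalues of $EAG_n$ and $CAG_n$}\label{s-3}

The other two formulas in (\ref{equ-2}) now give the remaining results.

\begin{thm}\label{thm-2}
For every $n\geq3$, we have $\lambda_2(EAG_n)=n^2-5n+5$.
\end{thm}
\begin{proof}
For a unit vector $f\in U$, (\ref{equ-2}) and Lemma \ref{lem-2-3} give
$$
\langle f,T_2^+f\rangle=\|J_1f\|^2-(n-1)\leq(n-2)^2-(n-1)=n^2-5n+5.
$$
This value is attained by Lemma \ref{lem-2-1}.
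\end{proof}

For $CAG_n$, one difference $f-cf$ serves for all the $J_k$ at once.

\begin{thm}\label{thm-3}
For every $n\geq3$, we have $\lambda_2(CAG_n)=\frac13n(n-2)(n-4)$.
\end{thm}
\begin{proof}
Let $T_3^+f=\lambda f$ with $0\neq f\in U$. Since $f$ is not constant on $A_n$ and the $3$-cycles generate $A_n$, there is a $3$-cycle $c$ with $g=f-cf\neq0$. Scale $f$ so that $\|g\|=1$. The element $T_3^+$ commutes with every permutation. Hence $T_3^+g=\lambda g$, and after conjugating $f$ and $c$ by a suitable element of $S_n$ we may assume that $c=(n-2,n-1,n)$.

For $1\leq k\leq n-2$, write $m=n-k-1$. Then
$$
\big\langle g,\big(J_k^2-(n-k)\big)g\big\rangle\leq m^2-m-1.
$$
Indeed, for $k\leq n-3$ this is Lemma \ref{lem-2-2}. For $k=n-2$ both sides equal $-1$, because $(J_{n-2}^2-2)g=(c+c^2)g=-g$. Summing over $k$ and using (\ref{equ-2}), we obtain
$$
\lambda=\langle g,T_3^+g\rangle\leq\sum_{m=1}^{n-2}(m^2-m-1)=2\binom{n-1}3-(n-2)=\frac13n(n-2)(n-4).
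$$
Once more, Lemma \ref{lem-2-1} shows that the bound is attained.
\end{proof}

We close with a question about the scope of the method.

\begin{prob}
Can the results of \cite{LXZ1,LXZ2} on cycles of length at least four also be obtained from a local estimate on $f-cf$, without induction or characters?
\end{prob}

\begin{thebibliography}{99}
\small

\bibitem{CLR} P. Caputo, T.M. Liggett, T. Richthammer, Proof of Aldous' spectral gap conjecture, J. Amer. Math. Soc. 23 (2010) 831--851.

\bibitem{Cesi} F. Cesi, A few remarks on the octopus inequality and Aldous' spectral gap conjecture, Comm. Algebra 44 (2016) 279--302.

\bibitem{CT} F. Chung, J. Tobin, The spectral gap of graphs arising from substring reversals, Electron. J. Combin. 24(3) (2017) \#P3.4.

\bibitem{DS} P. Diaconis, M. Shahshahani, Generating a random permutation with random transpositions, Z. Wahrsch. Verw. Gebiete 57 (1981) 159--179.

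\bibitem{FOW} L. Flatto, A.M. Odlyzko, D.B. Wales, Random shuffles and group representations, Ann. Probab. 13 (1985) 154--178.

\bibitem{GK} S. Ghosh, N. Kumari, Limit profile for the transpose top-2 with random shuffle, arXiv:2407.19878.

\bibitem{GLMR} W. Guo, D.V. Lytkina, V.D. Mazurov, D.O. Revin, Spectra of Cayley graphs, arXiv:1808.01391.

\bibitem{HH} X. Huang, Q. Huang, The second largest eigenvalues of some Cayley graphs on alternating groups, J. Algebraic Combin. 50 (2019) 99--111; arXiv:1711.08944.

\bibitem{HHC} X. Huang, Q. Huang, S.M. Cioab\u{a}, The second eigenvalue of some normal Cayley graphs of highly transitive groups, Electron. J. Combin. 26(2) (2019) \#P2.44.

\bibitem{Jucys} A.-A.A. Jucys, Symmetric polynomials and the center of the symmetric group ring, Rep. Math. Phys. 5 (1974) 107--112.

\bibitem{Jwo} J.-S. Jwo, S. Lakshmivarahan, S.K. Dhall, A new class of interconnection networks based on the alternating group, Networks 23 (1993) 315--326.

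\bibitem{LXZ1} Y. Li, B. Xia, S. Zhou, The second largest eigenvalue of normal Cayley graphs on symmetric groups generated by cycles, arXiv:2302.04022.

\bibitem{LXZ2} Y. Li, B. Xia, S. Zhou, The second largest eigenvalue of some nonnormal Cayley graphs on symmetric groups, arXiv:2402.02427.

\bibitem{Murphy} G.E. Murphy, A new construction of Young's seminormal representation of the symmetric groups, J. Algebra 69 (1981) 287--297.

\bibitem{SZ} J. Siemons, A. Zalesski, On the second largest eigenvalue of some Cayley graphs of the symmetric group, J. Algebraic Combin. 55 (2022) 989--1005.

\end{thebibliography}
\end{document}
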